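\documentclass[11pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Positively curved Finsler metrics on K3 surfaces]{Complex Finsler metrics of positive holomorphic sectional curvature on K3 surfaces}
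\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wan asked whether a compact strongly pseudoconvex complex Finsler manifold has Kodaira dimension $-\infty$ when its holomorphic sectional curvature is nonnegative and somewhere positive. He proved this when a certain tensor vanishes. We show that the answer is negative in general: almost every K3 surface carries such a metric with strictly positive curvature. We also replace the vanishing of Wan's tensor by an inequality, which implies that the canonical bundle is not pseudo-effective.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns the effect of positive holomorphic sectional curvature on the canonical bundle of a compact complex Finsler manifold. X. Yang \cite{Y1} proved that a compact Hermitian manifold $M$ has Kodaira dimension $\kappa(M)=-\infty$ if its holomorphic sectional curvature is nonnegative and somewhere positive. If the metric is K\"ahler and the curvature is positive, then $M$ is projective and rationally connected \cite{Y2}. Li and Qiu \cite[Theorem 1.10]{LQ} recently extended the latter result to K\"ahler--Finsler metrics.

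Wan \cite{Wan} asked whether the first theorem holds for all strongly pseudoconvex complex Finsler metrics $G$. He proved it \cite[Theorem 0.3]{Wan} under the assumption that the tensor $A=\bar\p\hat G(\overline{\hat P})$ vanishes. In the notation of Section \ref{s1}, the components and the scale-invariant norm of this tensor are
\begin{equation}\label{A}
A_{ij}=\bar v^l\frac{\delta G_{ij}}{\delta\bar z^l},\qquad
\|A\|^2=\frac1G\,G^{\bar ki}G^{\bar lj}A_{ij}\overline{A_{kl}}.
\end{equation}
Our main theorem answers Wan's question in the negative, even for strictly positive curvature.

\begin{thm}\label{main}
Let $T$ be a two-dimensional complex torus containing no elliptic curve, and let $M$ be its Kummer K3 surface. Then $M$ admits a smooth strongly pseudoconvex complex Finsler metric $G$ whose holomorphic sectional curvature $K_G$ is everywhere positive.
\end{thm}

The surface $M$ is projective when $T$ is a simple abelian surface. Products and deformations give many further examples.

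\begin{cor}\label{cor}
Strongly pseudoconvex complex Finsler metrics with $K_G>0$ exist on
\begin{enumerate}
\item a simply connected projective manifold with trivial canonical bundle, in every even dimension;
\item every K3 surface $M$ such that $(H^{2,0}\oplus H^{0,2})\cap H^2(M,\mathbb Q)=0$.
\end{enumerate}
\end{cor}

The condition in (2) fails only on a set of measure zero in the period domain. The closest earlier results that we know in this direction are those of Qing--Sun--Zhou \cite{QSZ} and Chou--Wu \cite{CW}, who found RC-positive Hermitian metrics on K3 surfaces. There the direction in which the curvature is positive may be chosen freely for each tangent vector. For holomorphic sectional curvature it must be the vector itself, and by \cite{Y1} no Hermitian metric on a K3 surface has this property.

Although Wan's assumption cannot be dropped, it can be weakened, and his conclusion can be strengthened. The next theorem is a short consequence of his curvature identity.

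\begin{thm}\label{second}
Let $(M,G)$ be a compact connected strongly pseudoconvex complex Finsler manifold of dimension $n\geq2$. If $K_G\geq\frac2{n+1}\|A\|^2$, with strict inequality at some point, then $K_M$ is not pseudo-effective. In particular $\kappa(M)=-\infty$.
\end{thm}

We prove Theorem \ref{main} by joining a nearly flat metric on $T$ to a positively curved Hermitian metric near each of the sixteen exceptional curves. Section \ref{s2} shows that a fibrewise envelope of the minimum of two such metrics can be smoothed with positive curvature. The envelope discards the nearly flat metric on an open set $\Omega\subset P(TM)$, so that metric needs positive curvature only outside $\Omega$. In Section \ref{s3} we move all of its negative curvature into $\Omega$. Theorem \ref{second} is proved in Section \ref{s4}.

\begin{rem}
We do not claim that our metrics are convex on the fibres. We also do not obtain examples of odd dimension or of positive Kodaira dimension.
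\end{rem}

\section{Holomorphic sectional curvature of Finsler weights}\label{s1}

In this section we fix notation and collect some stability properties of positive curvature. General references are \cite{AP,Wan}.

Let $(z,v)$ be the natural coordinates on $TM$, and let $(TM)^o$ be the complement of the zero section.

\begin{defn}
A \emph{weight} is a smooth real function $\psi$ on $(TM)^o$ with $\psi(z,\lambda v)=\psi(z,v)+\log|\lambda|^2$ for $\lambda\in\C^*$. It is \emph{pseudoconvex} if it is plurisubharmonic on each fibre. It is \emph{strongly pseudoconvex} if its Levi form is positive definite on each fibre of $P(TM)=(TM)^o/\C^*$.
\end{defn}

Strongly pseudoconvex complex Finsler metrics are exactly the functions $G=e^\psi$ with $\psi$ a strongly pseudoconvex weight. In \eqref{A}, subscripts of $G$ denote derivatives in $v$, the matrix $(G^{\bar ji})$ is inverse to $(G_{i\bar j})$, and $\delta/\delta z^l=\p_{z^l}-G^{\bar jk}(\p_{z^l}G_{\bar j})\p_{v^k}$.

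For a function $u$ on $(TM)^o$ and $\xi\in\C^n$, put
\[
\cL_\xi u(z,v)=\frac{\p^2}{\p\zeta\p\bar\zeta}\,u(z+\zeta v,v+\zeta\xi)\Big|_{\zeta=0}.
\]
This is the Levi form of $u$ on the vector $(v,\xi)$. The holomorphic sectional curvature is the supremum of the Gaussian curvatures of holomorphic discs tangent to $v$. Taking for $\xi$ the second derivative of such a disc, we get
\begin{equation}\label{K}
K_\psi=K_G=-2e^{-\psi}\inf_\xi\cL_\xi\psi\ \in(-\infty,+\infty].
\end{equation}
For strongly pseudoconvex $G$ this is the smooth function defined by the Chern--Finsler connection \cite[Corollary 2.5.4]{AP}. Thus $K_\psi>0$ at a point if and only if $\cL_\xi\psi<0$ there for some $\xi$. Since $v^i\p\psi/\p v^i=1$, adding a multiple of $v$ to $\xi$ does not change $\cL_\xi\psi$.

For a function $\gamma$ on $M$ we write $\gamma_v=\p\gamma(v)$ and $\gamma_{v\bar v}=\p\bar\p\gamma(v,\bar v)=\cL_\xi\gamma$. Throughout, $\rho$ is a fixed smooth function on $\R$ with $\rho(x)=\max(0,x)$ for $|x|\geq1$ and $\rho''>0$ on $(-1,1)$. The letter $\chi$ denotes cutoff functions with values in $[0,1]$, and $|v|$ is a background Hermitian norm.

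\begin{lemma}\label{open}
\begin{enumerate}
\item If $K_\psi>0$ on a compact subset of $P(TM)$, the same holds for all weights $C^2$-close to $\psi$. It also holds for $\psi+\gamma$ whenever $\gamma_{v\bar v}\leq\ep|v|^2$, for some $\ep>0$ independent of $\gamma$.
\item A compact manifold with a pseudoconvex weight of positive curvature has a strongly pseudoconvex one.
\item If compact manifolds $M_1,M_2$ have such weights, so does $M_1\times M_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), cover the compact set by finitely many coordinate sets, on each of which $\cL_\xi\psi\leq-c<0$ for a single $\xi$ and a local choice of $v$. Then (2) follows by taking $(1-\ep)\psi+\ep\log|v|^2$.

For (3), let $\psi=\psi_1+\rho(\psi_2-\psi_1)$. It equals $\psi_1$ near $v_2=0$ and $\psi_2$ near $v_1=0$, and it is a pseudoconvex weight. If $v_1,v_2\neq0$, choose $\xi_i$ with $\cL_{\xi_i}\psi_i<0$. After adding a multiple of $v_i$, we may assume that $\p\psi_i$ vanishes on $(v_i,\xi_i)$. Then $\cL_{(\xi_1,\xi_2)}\psi=(1-\rho')\cL_{\xi_1}\psi_1+\rho'\cL_{\xi_2}\psi_2<0$.
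\end{proof}

A conformal change can create a large amount of curvature along a real hypersurface, at an arbitrarily small cost elsewhere.

\begin{lemma}\label{thin}
Let $\sigma$ be a smooth real function on an open set $U\subset M$, let $Y\subset\{\sigma=0\}$ be compact, and let $N,\ep>0$. There is $\gamma\in C_c^\infty(U)$ with $\gamma_{v\bar v}\leq\ep|v|^2$ everywhere and $\gamma_{v\bar v}=-N|\sigma_v|^2$ over $Y$.
\end{lemma}
\begin{proof}
The function $b(x)=r^2-r\sqrt{r^2+x^2}$ is concave, with $b(0)=b'(0)=0$, $b''(0)=-1$ and $|b'|\leq r$. Take $\gamma=N\chi\, b(\sigma)$, with $\chi=1$ near $Y$. Then $\gamma_{v\bar v}=N\chi\, b''(\sigma)|\sigma_v|^2+O(r)|v|^2$, and the error vanishes over $Y$. Let $r$ be small.
\end{proof}

\section{A gluing theorem for circular weights}\label{s2}

In this section we work on $\C^2\setminus\{0\}$. We use the Legendre transform familiar from toric geometry \cite{Gu}. Under it, the envelope of a minimum becomes a maximum, as in Kiselman's principle \cite{Ki,DR}. The difficulty is to keep the curvature positive when this maximum is smoothed.

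\subsection{Curvature of circular weights}
Write $z\wedge v=z^1v^2-z^2v^1$ and $z^\perp=(-\bar z^2,\bar z^1)$, and set
\[
s=\log|z|^2,\qquad k=\frac{|z\wedge v|^2}{|z|^2|v|^2},\qquad t=\log\frac k{1-k}=\log\frac{|z\wedge v|^2}{|\langle v,z\rangle|^2}.
\]
A weight is \emph{circular} if $\psi=\log|v|^2+u(z,k)$, with $u$ smooth for $k\in[0,1]$. Then $\psi=q+\Phi(z,t)$, where $q=\log|\langle v,z\rangle|^2$ and $\Phi=\log(1+e^t)-s+u$. Its \emph{moment coordinate} is
\[
\kappa=\Phi_t=k+k(1-k)u_k .
\]
The weight is strongly pseudoconvex exactly when $\p\kappa/\p k>0$ on $[0,1]$. In that case we define its \emph{potential} by
\[
f(z,\kappa)=\kappa\log\frac k\kappa+(1-\kappa)\log\frac{1-k}{1-\kappa}-u .
\]
It is smooth for $\kappa\in[0,1]$, and the Legendre transform of $\Phi$ is
\begin{equation}\label{leg}
g=\kappa t-\Phi=s+\kappa\log\kappa+(1-\kappa)\log(1-\kappa)+f .
\end{equation}
With $E=e^{f_\kappa}$ we have $e^t=\kappa E/(1-\kappa)$, that is, $k=\kappa E/(1-\kappa+\kappa E)$. Conversely, these formulas show that every smooth $f$ with
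\begin{equation}\label{adm}
1+\kappa(1-\kappa)f_{\kappa\kappa}>0
\end{equation}
is the potential of a strongly pseudoconvex circular weight. Adding $\gamma(z)$ to $\psi$ subtracts $\gamma$ from $f$ and leaves $\kappa$ unchanged.

The directions with moment coordinate $\kappa$ are represented by
\begin{equation}\label{v}
v=\sqrt{1-\kappa}\,z+\sqrt{\kappa E}\,e^{i\phi}z^\perp,\qquad \phi\in\R/2\pi\Z .
\end{equation}

\begin{lemma}\label{formula}
At the vector \eqref{v}, $-\inf_\xi\cL_\xi\psi$ equals
\[
\cE[f]=f_{v\bar v}-2\kappa\sqrt{1-\kappa}\,E\re f_{\kappa v}+\kappa^2(1-\kappa)E^2f_{\kappa\kappa}+\kappa(2\kappa-1)E(1-E).
\]
Here the subscripts $v,\bar v$ denote derivatives in $z$ along $v$, at fixed $\kappa$.
\end{lemma}
\begin{proof}
By continuity we may assume $0<\kappa<1$. We first use the vector $v=z+wz^\perp$, so that $|w|^2=e^t$. After a rotation and a dilation, $z=(1,0)$ and $v=(1,w)$, and it suffices to consider $\xi=(0,\xi')$. Along $(z+\zeta v,v+\zeta\xi)$, the functions $\langle v,z\rangle$ and $z\wedge v$ become
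\[
1+(1+|w|^2)\bar\zeta+\xi'\bar w|\zeta|^2\qquad\text{and}\qquad w+\xi'\zeta+\xi'\zeta^2 .
\]
So at $\zeta=0$ the number $\eta=\p_\zeta t=\xi'/w-1-e^t$ ranges over $\C$, and
\[
\cL_\xi q=-\cL_\xi t=2e^t(\re\eta+1+e^t).
\]
Put $b=(1-\kappa)e^t=\kappa E$. The chain rule gives
\[
\cL_\xi\psi=\Phi_{tt}|\eta|^2+2\re\big((\Phi_{tv}+b)\bar\eta\big)+\Phi_{v\bar v}+2b(1+e^t).
\]
Now $\Phi_{tt}=1/g_{\kappa\kappa}$, $\Phi_{tv}=-g_{\kappa v}/g_{\kappa\kappa}$ and $\Phi_{v\bar v}=-g_{v\bar v}+|g_{\kappa v}|^2/g_{\kappa\kappa}$. Minimizing in $\eta$,
\[
-\inf_\xi\cL_\xi\psi=g_{v\bar v}-2b\re g_{\kappa v}+b^2g_{\kappa\kappa}-2b(1+e^t).
\]
Insert \eqref{leg} and $s_{v\bar v}=e^t$. The terms without second derivatives of $f$ add up to $e^t(2\kappa-1)(1-E)$. Passing to the vector \eqref{v} multiplies the result by $1-\kappa$.
\end{proof}

\subsection{The gluing theorem}
We call an object \emph{even} if it is invariant under $z\mapsto-z$.

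\begin{thm}\label{glue}
Let $S=\{r\leq|z|\leq1\}$, and let $\psi_0,\psi_1$ be even, strongly pseudoconvex circular weights near $S$, with potentials $f_0,f_1$. Let $\kappa_0$ be the moment coordinate of $\psi_0$, and let $\psi$ be an even pseudoconvex weight near $S$. Assume that:
\begin{enumerate}
\item $h=f_1-f_0$ depends only on $(s,\kappa)$, and it is positive for $|z|=r$ and negative for $|z|=1$;
\item $\psi=\psi_0$ near the set $\{h(s,\kappa_0)\geq0\}$;
\item $K_\psi>0$ on $\{h(s,\kappa_0)\leq0\}$, and $K_{\psi_1}>0$ over all of $S$.
\end{enumerate}
Then there is an even pseudoconvex weight of positive curvature over $S$ which equals $\psi_1$ near $|z|=r$ and $\psi$ near $|z|=1$.
\end{thm}
\begin{proof}
Let $\Pi$ be the compact space of all $(z,\kappa,\phi,\lambda)$ with $z\in S$ and $\kappa,\lambda\in[0,1]$. On $\Pi$, let $E$, $v$ and $\cE$ be the quantities attached to the potential $f_0+\lambda h$, and put
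\[
m=h_v-\kappa\sqrt{1-\kappa}\,Eh_\kappa .
\]
Consider $f^\delta=f_0+\delta\rho(h/\delta)$. At a given point, let $\lambda=\rho'(h/\delta)$. Then $f^\delta$ and $f_0+\lambda h$ have the same first derivatives there, and their Hessians differ by $\delta^{-1}\rho''\,dh\otimes dh$. Hence $f^\delta$ satisfies \eqref{adm}, and
\begin{equation}\label{key}
\cE[f^\delta]=\cE+\delta^{-1}\rho''(h/\delta)\,|m|^2 .
\end{equation}
In Steps 1 and 2 we modify $f_0$ and $f_1$ by functions of $z$ so that
\begin{equation}\label{good}
\cE>0\quad\text{on }\{h=0,\ m=0\}.
\end{equation}
Such modifications change neither $E$ nor $v$. All auxiliary functions are taken even and supported in the interior of $S$.

\emph{Step 1.} On $\{h=0\}$ we have $\cE>0$ for $\lambda=0,1$, by (2) and (3). By Lemma \ref{formula},
\[
\cE[f]=\p\bar\p f(z,\bar z)\ \text{ at }\kappa=0,\qquad
\cE[f]/E=\p\bar\p f(z^\perp,\overline{z^\perp})+1-e^{f_\kappa}\ \text{ at }\kappa=1 .
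\]
Both expressions are concave in $f$. So $\cE>0$ on $\{h=0\}$ for $\kappa=0,1$ and every $\lambda$. Choose $\ep>0$ such that $0<\kappa<1$ on the compact set $\Sigma=\{h=0,\ \cE\leq4\ep\}$. On $\Sigma$ we can write $v=\sqrt{1-\kappa}\,(z+wz^\perp)$, with $0<|w|\leq B$ for a constant $B$.

Cut the sphere $\mathbb P^1$ of directions $[z]$ along finitely many great circles. Make the open cells so small that each has a unit vector $e$ with $|\langle z^\perp,e\rangle|\leq|\langle z,e\rangle|/(2B)$ on it. Over a cell put $\theta=\arg\langle z,e\rangle$. Then
\begin{equation}\label{theta}
\im\theta_v=-\frac12\re\frac{\langle v,e\rangle}{\langle z,e\rangle}\neq0\quad\text{on }\Sigma .
\end{equation}
In suitable unitary coordinates, each great circle is the zero set of $\sigma=|z^1|^2-|z^2|^2$. On this set $\p\sigma(z)=0$ and $\p\sigma(z^\perp)\neq0$, so $\sigma_v\neq0$ at the points of $\Sigma$ above it. By Lemma \ref{thin} there is $\gamma_1$ with $(\gamma_1)_{v\bar v}\leq\ep$ on $\Pi$ such that, after subtracting $\gamma_1$ from both potentials,
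\[
\Sigma_1=\{h=0,\ \cE\leq3\ep\}
\]
is a compact subset of $\Sigma$ lying over the open cells.

\emph{Step 2.} So far $m$ is real, because $h_v=\sqrt{1-\kappa}\,h_s$. Let $a=\chi(z)\cos2\theta$, where $\chi$ is supported over the open cells and equals $1$ near the projection of $\Sigma_1$. Replace $f_1$ by $f_1+\tau a$, with $\tau>0$ small. The new set $\Sigma_2=\{h=0,\ \cE\leq2\ep\}$ lies as close to $\Sigma_1$ as we wish. So \eqref{theta} holds on $\Sigma_2$, and there
\[
\im m=-2\tau\sin2\theta\,\im\theta_v .
\]
Consequently the compact set $\Sigma_3=\Sigma_2\cap\{m=0\}$ lies over the hypersurface $\{\sin2\theta=0\}$, and $(\sin2\theta)_v\neq0$ on $\Sigma_3$. Lemma \ref{thin} gives $\gamma_2$ with $(\gamma_2)_{v\bar v}\leq\ep$ on $\Pi$ and $\cE-(\gamma_2)_{v\bar v}>0$ on $\Sigma_3$. Subtracting $\gamma_2$ from both potentials, we obtain \eqref{good}.

Put $\gamma=\gamma_1+\gamma_2$. Both $\tau$ and the upper bound for $\gamma_{v\bar v}$ can be taken arbitrarily small. By Lemma \ref{open}(1), we may therefore assume that the new $f_1$ has $\cE[f_1]>0$. For the new $h$, we may also assume that $K_{\psi+\gamma}>0$ on $\{h(z,\kappa_0)\leq0\}$ and that $\psi=\psi_0$ near $\{h(z,\kappa_0)\geq0\}$. In particular, $\cE>0$ still holds on $\{h=0\}$ for $\lambda=0,1$.

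\emph{Step 3.} Form $f^\delta$ from the modified potentials. We claim that $\cE[f^\delta]>0$ on $\{h\geq-\delta\}$ for small $\delta$. This is clear where $h\geq\delta$. If the claim fails, then by \eqref{key} the offending points accumulate in $\Pi$, as $\delta\to0$, at a point with $h=0$ and $\cE\leq0$. There $0<\lambda<1$, so $\rho''(h/\delta)$ is bounded away from zero along the sequence. Then \eqref{key} forces $m=0$ at the limit, which contradicts \eqref{good}.

Let $\psi^\delta$ be the weight with potential $f^\delta$. The condition $h<-\delta$ defines the same set of directions for the moment coordinates of $\psi^\delta$ and of $\psi_0$, and $\psi^\delta=\psi_0+\gamma$ on this set. Hence the weight $\psi+\psi^\delta-\psi_0$ equals $\psi+\gamma$ on this set. For small $\delta$, it equals $\psi^\delta$ near the complement. It has all the required properties.
\end{proof}

\section{Positive holomorphic sectional curvature on Kummer surfaces}\label{s3}

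In this section we prove Theorem \ref{main} and Corollary \ref{cor}. Let $T=\C^2/\Lambda$ contain no elliptic curve. After rescaling, the closed unit balls about the sixteen half periods are embedded and disjoint. In each ball $z$ is the centred coordinate, and every local construction is repeated in all sixteen balls.

Let $X=T\times\mathbb P^1$ be the projectivized tangent bundle, and let $F\subset X$ be the union of the fibres over the half periods. The \emph{leaves} of $X$ are the images of the lines $(z+\C v)\times\{[v]\}$. The operator $Lu=|v|^{-2}\cL_0u$ is a quarter of the Laplacian along the leaves. By \eqref{K}, the weight $\log|v|^2+u$ has positive curvature wherever $Lu<0$.

\begin{lemma}\label{transport}
Let $W,O\subset X$ be open. Suppose that $p$ can be joined to a point of $O$ by a path in $W$ contained in a leaf. Then there is $u\in C_c^\infty(W)$ with $Lu(p)<0$ and with $Lu\leq0$ outside a compact subset of $O$.
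\end{lemma}
\begin{proof}
We may assume that the endpoint $p'\in O$ differs from $p$. Lift the path to $\C^2\times\mathbb P^1$. Choose affine coordinates $(x,y)$, with $v=(1,w)$, in which the lifted leaf is $\{y=w=0\}$. In this leaf take a smooth closed topological disc $D$, lying over $W$, with $p$ and $p'$ in its interior. Let $\sigma(x)$ be a smooth function which is positive exactly in the interior of $D$, and whose only critical point in $D$ is $p'$. Put $g=-e^{-N/\sigma}$ where $\sigma>0$, and $g=0$ elsewhere. Then
\begin{equation}\label{exp}
g_{x\bar x}=-N\sigma^{-4}e^{-N/\sigma}\big((N-2\sigma)|\sigma_x|^2+\sigma^2\sigma_{x\bar x}\big).
\end{equation}
For large $N$, this is negative in the interior of $D$ outside a prescribed small neighbourhood of $p'$. Multiply $g$ by a cutoff $\chi(y-wx,w)$ of small support with $\chi(0,0)=1$. This cutoff is constant along the leaves. Summing over $\Lambda$ gives $u$.
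\end{proof}

\subsection{The metric near the exceptional curves}
Hirzebruch surfaces carry positively curved metrics \cite{Hi}. We need an explicit one near a $(-2)$-curve. The potential $f_1=(2\kappa-1)s+e^{2s}-2$ corresponds to the Hermitian metric
\[
e^{\psi_1}=e^{2-|z|^4}\Big(|\langle v,z\rangle|^2+\frac{|z\wedge v|^2}{|z|^4}\Big).
\]
In the coordinates $x=(z^1)^2$, $y=z^2/z^1$ on the minimal resolution of $\C^2/\pm1$, we have $|z|^4=|x|^2(1+|y|^2)^2$, and the bracket equals
\[
\big|\tfrac12(1+|y|^2)\,dx+x\bar y\,dy\big|^2+(1+|y|^2)^{-2}|dy|^2 .
\]
So $e^{\psi_1}$ extends to a smooth Hermitian metric on the resolution. Here $E=e^{2s}$, and Lemma \ref{formula} gives
\[
\cE[f_1]=E\big(8\kappa^2-10\kappa+4+\kappa(3-2\kappa)E\big)\geq\tfrac78E .
\]
Since $e^{\psi_1}=e^{2-E}E$ at the vector \eqref{v}, we get $K_{\psi_1}\geq\frac74e^{-2}$. By continuity this also holds on the exceptional curve. Below we add to $f_1$ several $C^2$-small functions of $z$ with compact support in the punctured ball. This preserves $K_{\psi_1}>0$.

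We have $f_1<-\frac12$ for $-1\leq s\leq0$. For $s<0$ write
\[
f_1=2s\big(\kappa-k_*(s)\big),\qquad k_*(s)=\frac12+\frac{2-e^{2s}}{2s}<\frac12 .
\]
As $s\to-\infty$, $k_*\to\frac12$. So $e^sk_*(s)$ has a positive maximum at some $s_c<-1$. Replace $k_*$ by $(1+\ep\chi(s))k_*$, and $f_1$ accordingly, where $\chi$ is supported near $s_c$ and equals $1$ only at $s_c$. The maximum is then attained only at $s_c$, and we can make $k_*(s_c)$ avoid any given countable set.

The countable set we need is the following. Let $\Lambda^*$ be the lattice of real linear forms that are integral on $\Lambda$. Write each nonzero $\nu\in\Lambda^*$ as $|\nu|\re\ell_\nu$, with $\ell_\nu$ a complex linear form of norm one. We require that
\begin{equation}\label{generic}
k_*(s_c)\neq|z|^{-2}\quad\text{if }\ell_\nu(z),\ell_{\nu'}(z)\in\{\pm1\}\text{ for some independent }\ell_\nu,\ell_{\nu'} .
\end{equation}

In a ball, $d=|z\wedge v|/|v|$ is the distance from the centre to the line $z+\C v$, and $d^2=e^sk$. Define $d_c>0$ by $d_c^2=e^{s_c}k_*(s_c)$, and consider the subsets of $X$
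\[
\cR=\{|z|<1,\ d<d_c\},\qquad \cD=\{s\leq s_c,\ d=d_c\},\qquad \cC=\{s=s_c,\ d=d_c\}.
\]
The set $\cD$ is a union of closed discs in leaves, and $\cC$ is the union of their boundaries. Note that $F\subset\cR$.

\begin{lemma}\label{model}
There is a $U(2)$-invariant smooth function $u_0$ on $X$, vanishing with all its derivatives outside $\cR$, such that $\psi_0=\log|v|^2+u_0$ is strongly pseudoconvex and has bounded potential $f_0$ on the punctured balls. After a small change of $f_1$ by a function of $s$, the difference $h=f_1-f_0$ is negative for $s=0$, and the sets
\[
\Omega=\{0<|z|<1,\ h(s,\kappa_0)>0\},\qquad \widehat\Omega=\{0<|z|<1,\ h(s,\kappa_0)\geq0\}\cup F
\]
have the following properties:
\begin{enumerate}
\item $\Omega\subset\cR$, and $\widehat\Omega$ is a compact subset of $\cR\cup\cC$;
\item $Lu_0<0$ on $\cR\setminus\Omega$, and in particular on $F$;
\item $\Omega$ contains all points with $k\leq\frac13$ and $|z|>0$ small enough.
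\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Omega_*=\{0<|z|<1,\ k<k_*(s)\}\subset\cR$. Every line with $d<d_c$ meets $\Omega_*$ on the sphere $s=s_c$. For $p\in\cR\setminus\Omega_*$, apply Lemma \ref{transport} with $W=\cR$ and $O=\Omega_*$, and average over $U(2)$. Sum countably many of these functions with rapidly decreasing positive coefficients. This gives an invariant $u$, flat outside $\cR$, with $Lu<0$ on $\cR\setminus\Omega_*$. Put $u_0=\ep u$.

The weight $\psi_0$ is circular. Since $u$ is smooth on $X$, the functions $u,u_k,u_{kk}$ are bounded. So $\kappa_0-k$, $f_0$ and $\p_\kappa f_0$ are $O(\ep)$, uniformly for $s\leq0$. For small $\ep$ we get $h<0$ on $-1\leq s\leq0$. For $s\leq-1$, the function
\begin{equation}\label{edge}
h(s,\kappa_0)/(2s)=k-k_*(s)+O(\ep)
\end{equation}
is strictly increasing in $k$. This gives (3).

Fix $\chi(s)$, supported near $s_c$ and equal to $1$ on an open interval $I\ni s_c$. Subtract from $f_1$ the function $\chi(s)\,h\big(s,\kappa_0(s,k_*(s))\big)$, which is $O(\ep)$ in $C^2$. Then \eqref{edge} still holds, and for $s\in I$ its left side has the same sign as $k-k_*(s)$. As $\ep\to0$, the points where these two signs differ accumulate only on the compact set $\{k=k_*(s),\ s\notin I\}\cup F$. This set lies in $\cR\setminus\Omega_*$, because the maximum at $s_c$ is unique. So for small $\ep$ the signs differ only inside the open set $\{Lu<0\}\subset\cR$. Now (1) and (2) follow.
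\end{proof}

\subsection{The metric on the torus}
We now perturb $\psi_0$ to obtain positive curvature on all of $X\setminus\Omega$. Lemma \ref{transport} is of no use on the set $\cN$ of points whose leaf misses $\cR$, so we first describe this set.

The closure in $T$ of a leaf with direction $v$ is a coset of the common kernel of the characters $\nu\in\Lambda^*$ that vanish on $\C v$. Two independent such characters would make $\C v$ cover an elliptic curve. Hence the leaf is dense either in $T$, or in a level set of a primitive character $\nu:T\to\R/\Z$ with $\ell_\nu(v)=0$. In the second case $d=|\ell_\nu(z)|$, and $\nu$ maps the half periods onto $\{0,\frac12\}$. The leaf then misses $\cR$ if and only if its level has distance at least $|\nu|d_c$ from $\frac12\Z$.

Let $\pm\nu_1,\dots,\pm\nu_J$ be the primitive characters with $|\nu|d_c\leq\frac14$. Put $\ell_j=\ell_{\nu_j}$, and let $v_j$ span $\ker\ell_j$. The directions $[v_j]$ are distinct, and
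\[
\cN=\bigcup_j\cN_j,\qquad \cN_j=\nu_j^{-1}(I_j)\times\{[v_j]\},\qquad I_j=\{x\in\R/\Z:\operatorname{dist}(x,\tfrac12\Z)\geq|\nu_j|d_c\}.
\]
On $\cN_j\cap\overline\cR$ we have $|\ell_j(z)|\leq d_c\leq|\re\ell_j(z)|$. So this set lies over the discs
\[
\Delta_j=\{|z|\leq1,\ \ell_j(z)=\pm d_c\}.
\]
Conversely $\Delta_j\times\{[v_j]\}\subset\cN_j$. By \eqref{generic}, the sets $\Gamma_j=\Delta_j\cap\{s=s_c\}$ are pairwise disjoint. Let $\cC_j$ be the part of $\cC$ lying over $\Gamma_j$, and let $\cC'=\bigcup_j\cC_j$.

Call an even smooth function on $X$ \emph{adapted} if it coincides near $\widehat\Omega$ with an even function on $T$ that vanishes near the half periods.

\begin{lemma}\label{adapted}
\begin{enumerate}
\item Given even smooth functions $b_j$ on $T$, there is an adapted function equal to $b_j$ near $\cN_j\cup\cC_j$ for every $j$.
\item Given a compact set $Z\subset X\setminus(\cR\cup\cN\cup\cC')$, there is an adapted function $u$, vanishing near $\cN$, with $Lu<0$ on $Z$ and $Lu\leq0$ near $X\setminus\cR$.
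\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to find functions $u$ that agree near $\cC$ with some function $\gamma$ on $T$. Indeed, we may take even parts and assume that $\gamma$ is supported near the spheres $s=s_c$. By Lemma \ref{model}(1), $\widehat\Omega\cap\supp(u-\gamma)$ is then a compact subset of $\cR$. So $u$ becomes adapted after a change on a compact subset of $\cR$, which affects neither assertion.

(1) Choose $\gamma$ on $T$ equal to $b_j$ near $\Gamma_j$, and put $u=\gamma+\sum_j\chi_j(b_j-\gamma)$. Here $\chi_j=1$ near $\cN_j$. Since $\cN_j\cap\cC$ lies over $\Gamma_j$, we can take the supports of the $\chi_j$ disjoint and so small that $u=\gamma$ near $\cC$.

(2) By taking finite sums, it is enough to treat a single point $p$.

\emph{Case 1: $p\notin\cD$.} The lifted leaf of $p$ meets the preimage of $\cD$ in a locally finite family of disjoint closed discs. Their complement is connected and contains a point over $\cR$. Apply Lemma \ref{transport} with $W=X\setminus(\cD\cup\cN)$ and $O=\cR$.

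\emph{Case 2: $p\in\cC\setminus\cC'$.} Choose $\sigma_0(z)$ negative on all $\Gamma_j$ and positive at the base point of $p$. Let $\sigma=|z|^2-e^{s_c}+\ep\sigma_0$. Then $\sigma(p)>0$. For small $\ep$ we have $\sigma<0$ on $\cD\cap\cN$. We also have $\sigma_v\neq0$ on $\cD\cap\{\sigma\geq0\}$, since $\langle v,z\rangle\neq0$ on $\cC$. Both properties persist on a compact neighbourhood $V$ of $\cD$.

Let $g=-e^{-N/\sigma}$ where $\sigma>0$, and $g=0$ elsewhere. As in \eqref{exp}, $Lg<0$ on $V\cap\{\sigma>0\}$ for large $N$. Take $\chi$ supported in the interior of $V$ and equal to $1$ near $\cD$. Then $\chi g$ vanishes near $\cN$, and $L(\chi g)$ is negative at $p$. It can be positive only on the compact set $\supp(d\chi)\cap\{\sigma\geq0\}$, which misses $\cD\cup\cN$. Adding finitely many functions from Case 1 makes it negative on the part of this set outside $\cR$.

\emph{Case 3: $p\in\cD\setminus\cC$.} Since $p\notin\cN$, its line meets each disc of $\Delta_j$ in at most one point. So the disc of $\cD$ through $p$ has a boundary point outside $\cC'$. Let $u'$ be the function that Case 2 gives for this point. Apply Lemma \ref{transport} to $p$ with $W=X\setminus(\cC\cup\cN)$ and $O=\{Lu'<0\}$, and add a large multiple of $u'$.
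\end{proof}

On $\cN$ no function satisfies $Lu<0$ everywhere. There we gain curvature at second order, by taking $\xi\neq0$ in \eqref{K}.

\begin{prop}\label{torus}
There is an adapted function $u$ with $K_{\psi_0+u}>0$ on $X\setminus\Omega$. Both $u$ and the associated function $\gamma$ on $T$ can be taken arbitrarily small in $C^2$, with $\gamma$ vanishing on a fixed neighbourhood of the half periods.
\end{prop}
\begin{proof}
\emph{Step 1.} Put $\varpi=\prod_j\big(|\ell_j(v)|^2/|v|^2\big)$. Choose even smooth functions $\beta_j$ on $\R/\Z$ with $\beta_j''<0$ on $I_j$. Then
\[
L(\beta_j\circ\nu_j)=\tfrac14|\nu_j|^2\,\beta_j''(\nu_j)\,|\ell_j(v)|^2/|v|^2 .
\]
Apply Lemma \ref{adapted}(1) to the functions $\beta_j\circ\nu_j$. Then add a large multiple of the function from Lemma \ref{adapted}(2), where $Z$ is $X\setminus\cR$ minus a small neighbourhood of $\cN\cup\cC'$. We obtain an adapted $u_1$, equal to $\beta_j\circ\nu_j$ near $\cN_j$, such that $Lu_1\leq-c\varpi$ near $X\setminus\cR$ for some $c>0$, and $Lu_1<0$ on $\cC'\setminus\cN$.

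Fix a small $\ep>0$ and set $U=u_0+\ep u_1$. By Lemma \ref{model}(2), $LU<0$ on $\cR\setminus\Omega$, and with a new $c>0$,
\begin{equation}\label{weak}
LU\leq-c\varpi\quad\text{on }X\setminus\Omega .
\end{equation}
The compact set $Z_0=\{LU=0\}\setminus\Omega$ misses $\cR$ and $\cC'\setminus\cN$.

\emph{Step 2.} Fix $j$. Take unitary coordinates $(x,y)$ with $y=\ell_j$, and write $v=(1,w)$. By \eqref{weak}, there is $c_1>0$ with $\cL_0U\leq-c_1|w|^2$ outside $\Omega$ for small $w$. We claim that there are even real functions $a_j,b_j$ on $T$, with $a_j=0$ near $\Delta_j$, such that
\begin{equation}\label{noise}
(b_j)_{x\bar x}<Q(a_j)\ \text{ on }T,\qquad\text{where }Q(a)=|a_x|^2-c_1^{-1}|a_{x\bar x}|^2 .
\end{equation}
The restrictions of the elements of $\Lambda^*$ to $\C v_j$ form a group of rank three in a real plane, and such a group is not discrete. So there is $\nu'\in\Lambda^*$ for which $\mu=2\pi|\p_x\nu'|$ satisfies $0<\mu^2<c_1$. On every level set of $\nu_j$, the mean of $Q(\cos2\pi\nu')$ is $\frac12\mu^2(1-\mu^2/c_1)>0$.

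Let $\chi$ be radial, equal to $1$ near the closed unit disc, and supported in a slightly larger disc. Near each disc of $\Delta_j$, multiply $\cos2\pi\nu'$ by $1-\chi(x)\chi((y\mp d_c)/r)$, and call the result $a_j$. Its derivatives in $x$ are bounded independently of $r$. The change affects a subset of measure $O(r)$ in every level set. So for small $r$ all the level means of $Q(a_j)$ exceed some $2c_2>0$.

Approximate $Q(a_j)$ within $c_2$ by an even real trigonometric polynomial. The part with frequencies in $\Z\nu_j$ is the level mean of this polynomial, so it exceeds $c_2$. No other frequency vanishes on $\C v_j$, so the remaining part has the form $(b_j)_{x\bar x}$. This proves \eqref{noise}.

\emph{Step 3.} Let $u_2$ be the sum over $j$ of the functions $2a_j\re w$, each multiplied by an even cutoff equal to $1$ near $\cN_j$. Since $a_j=0$ near $\Delta_j$, we can arrange that $u_2=0$ near $\overline\cR$. In particular $u_2$ is adapted. Let $u_3$ be adapted and equal to $b_j$ near $\cN_j$. For small $\tau>0$ consider
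\[
\psi^\tau=\log|v|^2+U+\tau u_2+\tau^2u_3 .
\]
As $|Lu_2|\leq C\sqrt\varpi$, \eqref{weak} gives a constant $C'$, independent of $u_3$ and $\tau$, with
\begin{equation}\label{far}
L\psi^\tau\leq\tau^2(C'+Lu_3)\quad\text{on }X\setminus\Omega .
\end{equation}

Near $\cN_j$ write $a=a_j$, and use $\xi=(0,-\tau a_v)$. At points of $\overline\cR$ we have $\xi=0$, and at the other points $U$ is locally a function on $T$. In both cases $\cL_\xi U=\cL_0U$. Moreover,
\[
\cL_\xi\log|v|^2\leq\tau^2|a_v|^2,\qquad \cL_\xi u_2=2a_{v\bar v}\re w-2\tau|a_v|^2 .
\]
Hence, near $\cN_j$ and outside $\Omega$,
\begin{equation}\label{near}
\begin{split}
\cL_\xi\psi^\tau&\leq-c_1|w|^2+2\tau|a_{v\bar v}||w|-\tau^2|a_v|^2+\tau^2\cL_\xi u_3\\
&\leq\tau^2\big(c_1^{-1}|a_{v\bar v}|^2-|a_v|^2+\cL_0u_3\big)+O(\tau^3).
\end{split}
\end{equation}
By \eqref{noise}, there is an open neighbourhood $V$ of $\cN$ on which \eqref{near} applies and the bracket is bounded above by a negative constant.

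Apply Lemma \ref{adapted}(2) to $Z_0\setminus V$, and add a large multiple of the resulting function to $u_3$. Then $C'+Lu_3<0$ on $Z_0\setminus V$, and the bracket in \eqref{near} has not increased near $Z_0$. By \eqref{far} and \eqref{near}, $K_{\psi^\tau}>0$ on a fixed neighbourhood of $Z_0$ in $X\setminus\Omega$, for all small $\tau$. On the rest of $X\setminus\Omega$, the function $LU$ is bounded above by a negative constant, so $L\psi^\tau<0$ for small $\tau$. Thus $u=\ep u_1+\tau u_2+\tau^2u_3$ has the required properties.
\end{proof}

\subsection{Application to K3 surfaces}

\begin{proof}[Proof of Theorem \ref{main}]
Take $u$ and $\gamma$ from Proposition \ref{torus}, so small that $\psi_0+u$ is strongly pseudoconvex and $K_{\psi_1+\gamma}>0$. Choose $r_0>0$ such that, for $|z|\leq2r_0$, we have $u=\gamma=0$ and $Lu_0<0$, and Lemma \ref{model}(3) applies. Let $\beta=\tau\chi(|z|)/|z|$, where $\chi$ is supported in $[0,r_0)$ and equals $1$ near $0$. We have
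\[
L\frac1{|z|}=\frac{1-3k}{4|z|^3},
\]
and $k>\frac13$ outside $\Omega$ when $0<|z|\leq r_0$. So for small $\tau>0$, the weight $\psi=\psi_0+u+\beta$ has positive curvature on $X\setminus(\Omega\cup F)$.

We apply Theorem \ref{glue} to $\psi$ and the circular weights $\psi_0+\gamma+\beta$ and $\psi_1+\gamma$. The difference of their potentials is $h+\beta$. It depends only on $(s,\kappa)$ and is negative for $|z|=1$. It is positive for $|z|=r$ if $r$ is small, because $h=O(|s|)$ while $\beta=\tau e^{-s/2}$. This is hypothesis (1). The set $\{h+\beta\geq0\}$ lies in $\widehat\Omega\cup\{|z|\leq r_0\}$, near which $u=\gamma$. This is (2). Finally $\{h+\beta\leq0\}$ is disjoint from $\Omega$, which gives (3).

We obtain an even pseudoconvex weight of positive curvature on $T$ minus the half periods, equal to $\psi_1$ near each of them. It descends to the quotient by $\pm1$ and extends over the exceptional curves with positive curvature. Lemma \ref{open}(2) completes the proof.
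\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (1), take powers of the Kummer surface of a simple abelian surface and use Lemma \ref{open}(3).

For (2), let $M_0$ be as in Theorem \ref{main}, and let $(M_t)$ be its Kuranishi family. A smooth family of complex vector bundle isomorphisms $TM_t\to TM_0$ transports our weight to strongly pseudoconvex weights on $M_t$. In holomorphic coordinates $(z,t)$ on the total space, these depend smoothly on $t$. As in Lemma \ref{open}(1), they have positive curvature for small $t$. By the local Torelli theorem, the periods of these $M_t$ fill an open subset of the period domain.

Verbitsky \cite[Theorem 2.5]{Ve} proved that a positive oriented $2$-plane containing no nonzero rational vector has dense orbit in the period domain under the isometry group of the K3 lattice. Hence $H^2(M,\Z)$ is Hodge isometric to $H^2(M_t,\Z)$ for some small $t$. The global Torelli theorem \cite[Chapter 7]{Hu} gives $M\cong M_t$.
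\end{proof}

\section{Pseudo-effectivity of the canonical bundle}\label{s4}

In this section we prove Theorem \ref{second}. We use the following identity, which Wan \cite[\S3.2, proof of Proposition 3.3]{Wan} derived from Berndtsson's curvature formula \cite{Be}. There are a Hermitian metric $h$ on $M$ and smooth positive measures $d\mu$ on the fibres of $P(TM)$ such that
\begin{equation}\label{wan}
s_h+\hat s_h=\frac{n+1}2\int_{P(T_zM)}K_G\,d\mu-\langle(1+\Box')^{-1}\eta,\eta\rangle .
\end{equation}
Here $s_h=h^{\bar ji}h^{\bar lk}\Theta_{i\bar jk\bar l}$ and $\hat s_h=h^{\bar li}h^{\bar jk}\Theta_{i\bar jk\bar l}$ are the two Chern scalar curvatures, and $\Box'$ is a nonnegative Laplacian on the fibre. The form $\eta$ is $\sum_i\big(\bar\p^V\frac{\delta}{\delta z^i}\big)\lrcorner\,u^i$. The $u^i$ are the linear forms $v^i$, viewed as line bundle valued holomorphic forms of top degree on the fibre, with pointwise products $u^i\overline{u^j}=v^i\bar v^jG^{-1}d\mu$.

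\begin{proof}[Proof of Theorem \ref{second}]
Let $B=v^i\bar\p^V\frac{\delta}{\delta z^i}$. Contraction with a form of top degree multiplies norms, so $\|\eta\|^2=\int G^{-1}|B|^2d\mu$. Here $|B|$ is taken in the fibre metric $\sqrt{-1}\p\bar\p\log G$. By the computation in \cite[\S3.2]{Wan}, lowering the vector index of $B$ with this metric gives $-\overline A/G$. The fibre metric is $G_{i\bar j}/G$ on the orthogonal complement of $v$, and $A_{ij}v^j=0$. Therefore $|B|^2=G\|A\|^2$. Since $(1+\Box')^{-1}\leq1$, \eqref{wan} yields
\[
s_h+\hat s_h\geq\int_{P(T_zM)}\Big(\frac{n+1}2K_G-\|A\|^2\Big)d\mu .
\]
So $s_h+\hat s_h$ is nonnegative and somewhere positive.

The remaining argument is that of Balas \cite{Ba} and Yang \cite{Y1,Y3}. By Gauduchon's theorem \cite{Ga}, some $\omega=e^\varphi\omega_h$ satisfies $\p\bar\p\omega^{n-1}=0$. Its scalar curvatures satisfy
\[
s_\omega+\hat s_\omega=e^{-\varphi}(s_h+\hat s_h)-(n+1)\operatorname{tr}_\omega\sqrt{-1}\p\bar\p\varphi,\qquad
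s_\omega-\hat s_\omega=\langle\bar\p\bar\p^*\omega,\omega\rangle .
\]
Against $\omega^n$, the first expression has positive integral and the second has nonnegative integral. Hence $\int_Ms_\omega\,\omega^n>0$, that is, $\int_Mc_1^{BC}(K_M)\wedge\omega^{n-1}<0$. A pseudo-effective class has nonnegative pairing with $\omega^{n-1}$, so $K_M$ is not pseudo-effective.
\end{proof}

\end{document}
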